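\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\mM{\mathcal{M}}
\def\cG{\mathcal{G}}
\def\MSO{\mathsf{MSO}}
\def\bp{\bar{P}}
\def\bX{\bar{X}}
\def\bY{\bar{Y}}
\def\bZ{\bar{Z}}
\def\bR{\bar{R}}
\def\Sigmain{\Sigma_{in}}
\def\Sigmaout{\Sigma_{out}}
\def\St{\mathit{St}}
\def\Win{\mathit{Win}}
\def\Reg{\mathit{Reg}}

\begin{document}

\title{Synthesis of Infinite State Systems by Greedy Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drucker and Rabinovich proved that a parity game $\MSO$-definable in a labelled
ordinal below $\omega^\omega$, or in a labelled full $k$-ary tree with the
selection property, has $\MSO$-definable uniform memoryless winning strategies.
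Their proof simulates the game by a game of bounded out degree.

We give a short proof that leaves the game unchanged and treats ordinals and
trees together. A player can win by always moving to the least out-neighbour in
a suitable well-order, and every strategy of this form is coded by finitely many
sets. The same coding provides the output function of a transducer, and so
solves the generalized Church problem for these structures.
\end{abstract}

\maketitle

\section{Introduction}

A parity game on an infinite graph can be presented by finitely many formulas of
monadic second-order logic ($\MSO$), evaluated in a fixed structure $\mM$.
Drucker and Rabinovich \cite{DR} ask when its solution can be presented in the
same way:

\medskip
\noindent\framebox{\begin{minipage}{0.96\hsize}
\centerline{\bf Game Synthesis Problem for $\mM$}\vskip4pt
\noindent{\em Input:} Formulas that define a parity game in $\mM$.\\[3pt]
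\noindent{\em Task:} Determine the winner, and produce formulas that define
uniform memoryless winning strategies in $\mM$.
\end{minipage}}
\medskip

For finite games, this is the central step in the solution of Church's synthesis
problem, which is due to B\"uchi and Landweber \cite{BL69}. Our purpose is to
give a simpler proof of the main theorem of \cite{DR}.

\subsection{Drucker and Rabinovich's solution}

A structure has the \textbf{selection property} if every formula satisfiable in
it is satisfied by a definable tuple of sets. We write $\mathcal{T}_k$ for the
full $k$-ary tree, and $\bp$ for a finite tuple of unary predicates.

\begin{thm}[Drucker and Rabinovich \cite{DR}]\label{DRthm}
Let $\mM$ be either $(\alpha,<,\bp)$ with $\alpha<\omega^\omega$, or a structure
$(\mathcal{T}_k,\bp)$ with the selection property. Let $G$ be a parity game
definable in $\mM$.
\begin{enumerate}
\item (Definability) Each player has a uniform memoryless winning strategy that
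is definable in $\mM$.
\item (Computability) If selection for $\mM$ is solvable, then definitions of
such strategies can be computed from the definition of $G$.
\end{enumerate}
\end{thm}

The difficulty is that selection applies to sets, whereas a strategy is a binary
relation. In a game of bounded degree every memoryless strategy is coded by a
tuple of sets. In a game of unbounded degree this is false
(Example~\ref{Doubling}).

The proof in \cite{DR} therefore changes the game. Composition theorems are used
to describe the edges by regular expressions over a labelled graph of bounded
out degree, with separate constructions for $\omega$, for $\mathcal{T}_k$, and
for the ordinals below $\omega^\omega$. The product of this graph with an
automaton is then made into a new parity game, defined in several copies of
$\mM$. Selection is transferred to the copies, the new game is solved, and its
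strategies are translated back.

\subsection{Review of related results}

Walukiewicz \cite{Wal01} solved \textbf{pushdown games}. Cachat \cite{Cachat}
solved games on \textbf{prefix-recognizable graphs}, and Br\"utsch and Thomas
\cite{BT22} solved Church's problem for automata over the alphabet $\mathbb{N}$.
Like \cite{DR}, the last two works handle unbounded degree by splitting a move
into many small moves. The method of coding strategies by sets and then
selecting a code appears in \cite{Rab07} and in \cite{DR}, and we keep it
(Lemma~\ref{Select}).

The other tools of our proof also have earlier sources.
\begin{itemize}
\item Lemma~\ref{Greedy} is the classical argument with \textbf{signatures}
\cite{SE89,EJ91,Wal01}.
\item Lemma~\ref{Traces} is an elementary case of the \textbf{composition
method} \cite{Shelah75}.
\item The closest precedent for Lemma~\ref{Crossing} is Obdr\v{z}\'alek's
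algorithm for finite games of \textbf{bounded clique-width} \cite{Obd07}. It
restricts attention to strategies in which, roughly, similar vertices of a piece
of the graph use the same exit from that piece.
\item Proposition~\ref{Coding} uses the greedy coloring of intersection graphs
of subtrees, familiar from \textbf{chordal graphs} \cite{Gavril}. Coding a
function by boundedly many families of disjoint trees is the idea behind the
\textbf{guidance systems} of Boja\'nczyk and Pilipczuk \cite{BP16}.
\end{itemize}
Our contribution is to combine these tools so that the change of game becomes
unnecessary. Each of them is proved below in the form we need.

\subsection{Overview of our results}

Call a strategy \textbf{greedy} if it always moves to the least out-neighbour in
one fixed well-order of the vertices. The well-order need not be definable. The
proof of Theorem~\ref{DRthm} has three steps:
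\begin{description}
\item[Win greedily] Some greedy strategy is a uniform winning strategy
(Lemma~\ref{Greedy}).
\item[Code by sets] In a game definable in a tree, every greedy strategy is
coded by a bounded number of sets (Proposition~\ref{Coding}).
\item[Select a code] Selection yields a definable winning code
(Lemma~\ref{Select}).
\end{description}
These steps use no automata, regular expressions, copying or Cantor normal
forms, and they do not assume memoryless determinacy. An ordinal is treated as a
tree in which a node has at most one child. What we prove
(Theorem~\ref{Main}) is that the conclusion of Theorem~\ref{DRthm} holds in
every labelled tree of bounded branching, of any height, that has the selection
property.

We also obtain the two other theorems announced in the introduction of
\cite{DR}, on bounded degree games (Theorem~\ref{Bounded}) and on the synthesis
of transducers over infinite alphabets (Theorem~\ref{Church}). For the latter,
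\cite{DR} proves a separate uniformization theorem, using tree automata and
selection over the class of all subtrees. Here it suffices to apply
Proposition~\ref{Coding} again, with selection in $\mM$ alone.

Section~\ref{Prelim} gives the definitions and the signature argument.
Section~\ref{SecBounded} explains how selection is used and settles bounded
degree games. Section~\ref{SecUnbounded} proves Theorem~\ref{DRthm}, and
Section~\ref{SecChurch} constructs transducers.

\section{Preliminaries}\label{Prelim}

\subsection{Notations and terminology}

In a partial order, the \textbf{ancestors} of $x$ are the elements $u\le x$,
including $x$ itself, and $[u,x]=\{z\mid u\le z\le x\}$. A \textbf{child} of $z$
is a minimal element of $\{x\mid x>z\}$.

\begin{defi}
A \textbf{$k$-tree} is a partial order $(M,<)$ in which the ancestors of every
node are well-ordered, every nonempty set has an infimum, and every node has at
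most $k$ children ($k\in\omega$). A \textbf{labelled $k$-tree} is an expansion
$\mM=(M,<,\bp)$ of a $k$-tree by finitely many unary predicates.
\end{defi}

An ordinal is a $1$-tree. The structure $\mathcal{T}_k$, which consists of the
words over $\{0,\dots,k-1\}$ with the prefix order and unary predicates for the
last letter, is a labelled $k$-tree.

The \textbf{height} of $z$ is the order type of $\{u\mid u<z\}$, and the
\textbf{cone} of $z$ is $M_{\ge z}=\{x\mid x\ge z\}$. A \textbf{side} is a cone
or the complement of a cone. Every $x>z$ is in the cone of a child of $z$,
namely of its least ancestor that is greater than $z$.

\subsection{Monadic Second Order Logic and selection}

All formulas are $\MSO$ formulas. Lowercase variables range over elements and
uppercase variables over sets. ``Definable in $\mM$'' means defined by a formula
in the signature of $\mM$, without further parameters. A partial function is
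identified with its graph. Reachability along a definable relation is definable:
$y$ is reachable from $x$ if every set that contains $x$ and is closed under the
relation contains $y$.

\begin{defi}
A formula $\psi(\bZ)$ is a \textbf{selector} of $\varphi(\bZ)$ in $\mM$ if, in
$\mM$, it implies $\varphi$, holds of at most one tuple, and holds of some tuple
whenever $\varphi$ does. $\mM$ has the \textbf{selection property} if every
formula has a selector. Selection is \textbf{solvable} if a selector can be
computed from the formula.
\end{defi}

The following classical facts are also taken as given in \cite{DR}. We use them
only to verify the hypotheses of our theorems for particular structures.

\begin{thm}\label{Classical}
Let $\alpha<\omega^\omega$.
\begin{enumerate}
\item For every $\bp$, the structure $(\alpha,<,\bp)$ has solvable selection
\cite{LS98,RS08}.
\item $\mathcal{T}_k$ has solvable selection \cite{Rabin72}.
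\item The monadic theories of $(\alpha,<)$ and $\mathcal{T}_k$ are decidable
\cite{BS73,Rabin69}.
\end{enumerate}
\end{thm}

\subsection{Games}

A \textbf{parity game} $G=(V_I,V_{II},E,c)$ consists of a set $V$ partitioned
into $V_I$ and $V_{II}$, an edge relation $E\subseteq V\times V$ in which every
vertex has an out-neighbour, and a coloring $c:V\to\{0,\dots,d-1\}$. It is
\textbf{definable} in $\mM$ if $V_I$, $V_{II}$, $E$ and all the sets $c^{-1}(i)$
are. A \textbf{play} is an infinite path. Player I wins it if the least color
that occurs infinitely often is even, and player II wins it otherwise.

A \textbf{strategy} for player I maps each finite path that ends in $V_I$ to an
out-neighbour of its last vertex. It is \textbf{memoryless} if it depends only
on that vertex, and is then regarded as a function $V_I\to V$. It \textbf{wins
from} $v$ if player I wins all plays from $v$ that follow it. The
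\textbf{winning region} of player I consists of the vertices from which some
strategy wins. A \textbf{uniform winning strategy} wins from all of them.

The same notions apply to player II. Exchanging the players and adding $1$ to
every color reduces statements about player II to statements about player I, so
our proofs consider player I only.

\begin{lem}[Greedy strategies win]\label{Greedy}
In every parity game there is a well-order $\prec$ of $V$ such that moving from
each $v\in V_I$ to its $\prec$-least out-neighbour is a uniform winning strategy
for player I.
\end{lem}

\begin{proof}
For each $v$ in the winning region, fix a strategy $\sigma_v$ that wins from
$v$. Let $F$ be the set of finite paths that start at such a $v$ and follow
$\sigma_v$. The set $W$ of their last vertices contains the winning region.

For $h=v_0\dots v_m$ and a proper extension $h'=v_0\dots v_n$, both in $F$,
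write $h\to_i h'$ if $\min\{c(v_m),\dots,c(v_{n-1})\}=i$. For odd $i$ there is
no infinite chain $h_0\to_i h_1\to_i\cdots$, since its union would be a losing
play from some $v$ that follows $\sigma_v$. So we can define ordinals
\[
\rho_i(h)=\sup\{\rho_i(h')+1\mid h\to_i h'\}\qquad(i\text{ odd}).
\]
Put $\rho_i(h)=0$ for even $i$, and $\rho(h)=(\rho_0(h),\dots,\rho_{d-1}(h))$.
Tuples are compared lexicographically. Write $a\rhd_j b$ if
$(a_0,\dots,a_j)\ge(b_0,\dots,b_j)$, with strict inequality when $j$ is odd.
This relation remains true when $b$ is replaced by a smaller tuple.

If $h$ ends in $v$ and $hw\in F$, then $\rho(h)\rhd_{c(v)}\rho(hw)$. Indeed, for
$i\le c(v)$ the relation $hw\to_i h'$ implies $h\to_i h'$, so
$\rho_i(h)\ge\rho_i(hw)$. If $i=c(v)$ is odd, this inequality is strict, because
$h\to_i hw$.

The \emph{signature} $s(v)$ of $v\in W$ is the least $\rho(h)$ over the paths
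$h\in F$ that end in $v$. Call an edge $(v,w)$ \emph{good} if $v,w\in W$ and
$s(v)\rhd_{c(v)}s(w)$. Apply the previous paragraph to a path that attains
$s(v)$. It shows that all edges leaving $v\in W\cap V_{II}$ are good, and that
some edge leaving $v\in W\cap V_I$ is good.

Let $\prec$ be a well-order of $V$ that lists $W$ first, by nondecreasing
signature. Then the edge from $v\in W\cap V_I$ to its $\prec$-least
out-neighbour is good as well. Hence a play from $W$ that follows this strategy
uses only good edges. Suppose that the least color $i$ occurring infinitely
often in it is odd. Then, from some point on, the signatures restricted to the
coordinates $0,\dots,i$ never increase, and they decrease infinitely often. This
is impossible for tuples of ordinals.
\end{proof}

\section{Bounded degree games}\label{SecBounded}

In this section $\mM$ is an arbitrary structure. We first show that a strategy
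only has to be defined with the help of auxiliary sets.

\begin{defi}
A formula $\theta(x,y,\bZ)$ \textbf{codes} a partial function $f$ in $\mM$ if,
for some value of $\bZ$, the relation
$\{(x,y)\mid\mM\models\theta(x,y,\bZ)\}$ is the graph of $f$.
\end{defi}

\begin{lem}[Selecting a code]\label{Select}
Let $G$ be a parity game definable in $\mM$, and suppose that $\theta$ codes a
uniform memoryless winning strategy for player I.
\begin{enumerate}
\item The winning region of player I is defined by a formula computable from
$\theta$ and the definition of $G$.
\item If $\mM$ has the selection property, then player I has a definable uniform
memoryless winning strategy. If selection is solvable, its definition is
computable from the same data.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\St(\bZ)$ say that $\theta(\cdot,\cdot,\bZ)$ is contained in $E$ and is the
graph of a function with domain $V_I$. The plays that follow this strategy are
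the infinite paths of the graph with edge relation
\[
\theta(x,y,\bZ)\vee\big(x\in V_{II}\wedge E(x,y)\big).
\]
In this graph there is a losing play from $v$ if and only if, for some odd $i$,
there is a nonempty set $X$ of vertices of color $i$, all reachable from $v$,
such that from every vertex of $X$ a path of positive length with all colors
$\ge i$ leads to $X$. (Given a losing play, let $i$ be the least color that
occurs infinitely often, and take the vertices of color $i$ in a tail without
smaller colors. Given $X$, concatenate paths.) This condition is expressible in
$\MSO$. So there is a formula $\Win(v,\bZ)$ saying that $\St(\bZ)$ holds and the
strategy given by $\bZ$ wins from $v$.

By the hypothesis on $\theta$, the formula $\Reg(v):=\exists\bZ\,\Win(v,\bZ)$
defines the winning region, and
\[
\St(\bZ)\wedge\forall v\,\big(\Reg(v)\to\Win(v,\bZ)\big)
\]
is satisfiable. If $\psi(\bZ)$ is a selector of the last formula, then
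$\exists\bZ\,(\psi(\bZ)\wedge\theta(x,y,\bZ))$ defines a uniform memoryless
winning strategy.
\end{proof}

For bounded degree games, a code is supplied by the coloring argument of
\cite{DR}. We include it for completeness; it is not used later.

\begin{thm}[\cite{DR}]\label{Bounded}
Let $\mM$ have the selection property, and let $G$ be a definable parity game in
which every vertex has at most $e$ neighbours, counting both directions. Then
each player has a definable uniform memoryless winning strategy. If selection is
solvable, it is computable from $e$ and the definition of $G$.
\end{thm}

\begin{proof}
A vertex shares an in-neighbour with at most $e^2$ others. By transfinite
recursion, partition $V$ into $Y_0,\dots,Y_{e^2}$ so that distinct vertices with
a common in-neighbour are in different parts. Then
$E(x,y)\wedge\bigvee_i(x\in X_i\wedge y\in Y_i)$ codes every memoryless strategy
$f$, with $X_i=f^{-1}(Y_i)$. Apply Lemmas~\ref{Greedy} and~\ref{Select}.
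\end{proof}

\section{Unbounded degree games}\label{SecUnbounded}

From now on $\mM$ is a labelled $k$-tree. It remains to code the strategy of
Lemma~\ref{Greedy}, and this part of the argument does not involve games.

\begin{defi}
A partial function $f$ on $M$ is \textbf{greedy for} $\varphi(x,y)$ if there is
a well-order $\prec$ of $M$ such that
\[
f(x)=\min\nolimits_\prec\{y\mid\mM\models\varphi(x,y)\},
\]
where $f(x)$ is undefined when this set is empty.
\end{defi}

\subsection{Greedy functions enter a side at few points}

Let $B$ be a side, let $\varphi$ be a formula with free set variables, and let
$\bY$ be a tuple of subsets of $B$, one for each variable. The \textbf{trace} of
$\bY$ is
\[
\varphi[\bY]=\{\bX\subseteq M\setminus B\mid\mM\models\varphi(\bX\cup\bY)\},
\]
where inclusion and union are taken coordinatewise. A first-order variable is
treated as a set variable that is required to be a singleton.

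\begin{lem}\label{Traces}
There is a number $t(\varphi)$, computable from $\varphi$ alone, such that for
every side $B$ the tuples $\bY\subseteq B$ have at most $t(\varphi)$ different
traces.
\end{lem}

\begin{proof}
We may assume that $\varphi$ is built by $\neg$, $\wedge$ and $\exists X$ from
the atoms $X\subseteq X'$, $X\subseteq P$ and $X<X'$. The last atom means that
$u<u'$ for some $u\in X$ and $u'\in X'$.

For an inclusion, the trace of $\bY$ depends only on whether $\bY$ satisfies the
inclusion. For $X<X'$, let $B$ be $M_{\ge z}$ or its complement. If exactly one
of $u,u'$ is in $B$, then $u<u'$ is equivalent to $u<z\le u'$. So the trace of
$(Y,Y')$ depends only on whether $Y<Y'$, whether $Y$ has an element $<z$, and
whether $Y'$ has an element $\ge z$. Thus $t=8$ suffices for atoms.

Negation complements traces and conjunction intersects them, so we put
$t(\neg\psi)=t(\psi)$ and $t(\psi\wedge\chi)=t(\psi)\,t(\chi)$. Finally,
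$(\exists X\psi)[\bY]$ is the union, over $Y\subseteq B$, of the projections of
the traces $\psi[Y,\bY]$ that forget the first coordinate. It is determined by
which of the at most $t(\psi)$ traces of $\psi$ occur in this union, so we put
$t(\exists X\psi)=2^{t(\psi)}$.
\end{proof}

\begin{lem}\label{Crossing}
If $f$ is greedy for $\varphi(x,y)$ and $B$ is a side, then
$|B\cap f(M\setminus B)|\le t(\varphi)$.
\end{lem}

\begin{proof}
Let $y=f(x)$ and $y'=f(x')$, where $y,y'\in B$ and $x,x'\notin B$. Suppose that
$\varphi[\emptyset,\{y\}]=\varphi[\emptyset,\{y'\}]$. Then $\varphi(x,y)$ gives
$\varphi(x,y')$, and so $y\preceq y'$. By symmetry $y'\preceq y$, hence $y=y'$.
Now apply Lemma~\ref{Traces}.
\end{proof}

\begin{exa}\label{Doubling}
Consider the complete graph on $\omega$, with loops, in which all vertices
belong to player I and have color $0$. The strategy $f(x)=2x$ wins from every
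vertex, but no formula codes it in $(\omega,<)$. Otherwise $f$ would be defined
by a formula $\varphi$ in some $(\omega,<,\bp)$, and would be greedy for
$\varphi$. But for every $n$, the cone $B$ of $2n$ has
$|B\cap f(\omega\setminus B)|=n$, contrary to Lemma~\ref{Crossing}.
\end{exa}

\subsection{Coding greedy functions by sets}

For $N\in\omega$, let
\[
\theta_N(x,y,\bX,\bY,\bR):=\bigvee_{i<N}\Big(x\in X_i\ \wedge\ y\in Y_i\ \wedge\
\forall r\in R_i\,(r\le x\leftrightarrow r\le y)\Big).
\]

\begin{prop}\label{Coding}
Let $N=(k+1)\,t(\varphi)+1$. Then $\theta_N$ codes every function $f$ that is
greedy for $\varphi(x,y)$.
\end{prop}

\begin{proof}
For $y\in M$, consider the subtree $H_y$ that connects $y$ with its preimages:
\[
S_y=\{y\}\cup f^{-1}(y),\qquad r_y=\inf S_y,\qquad
H_y=\bigcup_{u\in S_y}[r_y,u].
\]
It contains $S_y$, its least element is $r_y$, and $[r_y,u]\subseteq H_y$ for
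every $u\in H_y$.

\smallskip\noindent\textbf{Step 1.}
\emph{Every node $z$ belongs to $H_y$ for at most $N$ values of $y$.}

The set $M\setminus\{z\}$ is the union of at most $k+1$ sides: the complement of
$M_{\ge z}$, and the cones of the children of $z$. Suppose that $z\in H_y$ and
that $y$ lies in one of these sides, $B$. Then $S_y\not\subseteq B$. If $B$ is
the complement of $M_{\ge z}$, this is because $z\le u$ for some $u\in S_y$. If
$B$ is the cone of a child $z'$, it is because $S_y\subseteq B$ would give
$r_y\ge z'>z$. Hence $y\in B\cap f(M\setminus B)$. By Lemma~\ref{Crossing} there
are at most $t(\varphi)$ such $y$ for each $B$. The only other possible value is
$y=z$.

\smallskip\noindent\textbf{Step 2.}
\emph{There is a partition of $M$ into $Y_0,\dots,Y_{N-1}$ such that
$H_y\cap H_{y'}=\emptyset$ whenever $y\neq y'$ are in the same part.}

Place the elements $y$ one at a time, along a well-order in which the height of
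$r_y$ is nondecreasing. Suppose that $y'$ comes before $y$ and that
$u\in H_y\cap H_{y'}$. Both $r_{y'}$ and $r_y$ are ancestors of $u$, so
$r_{y'}\le r_y\le u$, and therefore $r_y\in H_{y'}$. Since also $r_y\in H_y$,
Step 1 allows at most $N-1$ such elements $y'$. Place $y$ in a part that
contains none of them.

\smallskip\noindent\textbf{Step 3.}
\emph{With $X_i=f^{-1}(Y_i)$ and $R_i=\{r_y\mid y\in Y_i\}$, the formula
$\theta_N$ defines $f$.}

Let $y\in Y_i$ and $u\in H_y$. By Step 2, $r_y$ is the only element of $R_i$ in
$[r_y,u]$. So $u$ and $r_y$ have the same ancestors in $R_i$, and the greatest
of them is $r_y$.

Now let $x\in X_i$ and $y\in Y_i$. Then $f(x)\in Y_i$, $x\in H_{f(x)}$ and
$y\in H_y$. Hence $x$ and $y$ have the same ancestors in $R_i$ if and only if
$r_{f(x)}=r_y$, which by Step 2 holds if and only if $f(x)=y$. Finally, every
pair $(x,f(x))$ belongs to some $X_i\times Y_i$.
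\end{proof}

\subsection{Definable strategies in unbounded degree games}

\begin{thm}\label{Main}
Let $G$ be a parity game definable in a labelled $k$-tree $\mM$.
\begin{enumerate}
\item Formulas that define the winning regions can be computed from the
definition of $G$.
\item If $\mM$ has the selection property, then each player has a uniform
memoryless winning strategy that is definable in $\mM$.
\item If selection for $\mM$ is solvable, then definitions of such strategies
can be computed from the definition of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Extend the well-order of Lemma~\ref{Greedy} from $V$ to $M$. The uniform winning
strategy of that lemma is then greedy for
$\varphi(x,y):=x\in V_I\wedge E(x,y)$. By Proposition~\ref{Coding} it is coded
by $\theta_N$, where $N$ is computable from $k$ and $\varphi$. Apply
Lemma~\ref{Select}.
\end{proof}

All structures in Theorem~\ref{DRthm} are labelled $k$-trees with the selection
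property, by assumption or by Theorem~\ref{Classical}(1). This proves
Theorem~\ref{DRthm}.

\section{Generalized Church Problem}\label{SecChurch}

We use the specifications and implementations of \cite{DR}. The alphabets
$\Sigmain$ and $\Sigmaout$ are nonempty and may be infinite.

\begin{defi}
\begin{enumerate}
\item An \textbf{edge labelled parity game} $\cG$ is a parity game between
players \emph{input} and \emph{output}, who own $V_{in}$ and $V_{out}$, together
with a vertex $v_0\in V_{in}$ and a function $\delta$ that maps
$V_{in}\times\Sigmain$ to $V_{out}$ and $V_{out}\times\Sigmaout$ to $V_{in}$.
Its edges are the pairs $(v,\delta(v,a))$.
\item Words $a\in\Sigmain^\omega$ and $b\in\Sigmaout^\omega$ induce the play
$v_0w_0v_1w_1\dots$ with $w_n=\delta(v_n,a_n)$ and $v_{n+1}=\delta(w_n,b_n)$.
The relation $R_\cG$ consists of the pairs $(a,b)$ whose play is won by output.
\item An operator $F:\Sigmain^\omega\to\Sigmaout^\omega$ is \textbf{causal} if
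$F(a)_n$ depends only on $a_0,\dots,a_n$. It \textbf{implements} $R_\cG$ if
$(a,F(a))\in R_\cG$ for all $a$.
\item A \textbf{transducer} consists of a set $Q$ of states, an initial state,
and a function $\tau:Q\times\Sigmain\to Q\times\Sigmaout$ that gives the next
state and the output letter. It computes a causal operator.
\end{enumerate}
An edge labelled game or a transducer is \textbf{definable} in $\mM$ if all of
its components, including the alphabets, are.
\end{defi}

A strategy chooses a vertex, while a transducer has to choose one of the
possibly infinitely many letters that lead to this vertex.
Proposition~\ref{Coding} makes this choice definable too.

\begin{lem}\label{Uniformize}
Let $\mM$ be a labelled $k$-tree with the selection property. For every
$\varphi(x,y)$ there is a definable function $g$, with domain
$\{x\mid\exists y\,\varphi(x,y)\}$, such that $\varphi(x,g(x))$ holds on this
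domain. If selection is solvable, a definition of $g$ is computable.
\end{lem}

\begin{proof}
Any well-order of $M$ gives a function that is greedy for $\varphi$. By
Proposition~\ref{Coding}, the following formula in $\bZ=(\bX,\bY,\bR)$ is
therefore satisfiable: ``$\theta_N(\cdot,\cdot,\bZ)$ is the graph of a function,
is contained in $\varphi$, and has the same domain as $\varphi$''. If $\psi$ is
a selector of it, define $g$ by
$\exists\bZ\,(\psi(\bZ)\wedge\theta_N(x,y,\bZ))$.
\end{proof}

\begin{thm}\label{Church}
Let $\cG$ be an edge labelled parity game definable in a labelled $k$-tree
$\mM$.
\begin{enumerate}
\item (Decidability) Whether some causal operator implements $R_\cG$ is
decidable relative to the monadic theory of $\mM$.
\item (Definability) If there is such an operator and $\mM$ has the selection
property, then a transducer definable in $\mM$ implements $R_\cG$.
\item (Computability) If, in addition, selection is solvable, then a definition
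of the transducer is computable.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that a causal operator $F$ implements $R_\cG$. Fix one label for each
edge that leaves $V_{in}$. Player output reads the moves of input so far as
letters $a_0,\dots,a_n$, and answers along the edge labelled $F(a)_n$, which
these letters determine. Every resulting play from $v_0$ is induced by a pair
$(a,F(a))$, so output wins from $v_0$.

Conversely, suppose that output wins from $v_0$. Let $f$ be a uniform memoryless
winning strategy for output, and let $g:V_{out}\to\Sigmaout$ satisfy
$\delta(w,g(w))=f(w)$. Consider the transducer with states $V_{in}$, initial
state $v_0$, and
\[
\tau(v,a)=\big(f(w),g(w)\big),\qquad\text{where } w=\delta(v,a).
\]
Its input and output induce a play that follows $f$, so it implements $R_\cG$.

Thus $R_\cG$ has a causal implementation exactly when $v_0$ is in the winning
region of output, and (1) follows from Theorem~\ref{Main}(1). For (2) and (3),
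take $f$ from Theorem~\ref{Main}, and take $g$ from Lemma~\ref{Uniformize}
applied to $x\in V_{out}\wedge y\in\Sigmaout\wedge\delta(x,y)=f(x)$.
\end{proof}

By Theorem~\ref{Classical}, for $\mathcal{T}_k$ and for every ordinal below
$\omega^\omega$, the existence of a causal implementation is decidable, and a
definable transducer can be computed whenever an implementation exists. This is
the synthesis theorem of \cite{DR}.

\section{Conclusion}

In a game of unbounded degree, some memoryless winning strategies cannot be
coded by sets. Selection needs only one that can, and the strategy that
minimizes signatures is such a strategy. This gives Theorem~\ref{DRthm} without
any transformation of the game. The results of \cite{DR} on regular expressions
and on representations of graphs are of independent interest; we have neither
used nor reproved them.

\end{document}
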